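\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Se}{{\mathcal S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
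\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\CM}{\operatorname{\mathsf{CM}}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Recollements for dualizing categories over noetherian rings]{Recollements for dualizing categories over noetherian rings and isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa proved that a functorially finite subcategory of a dualizing variety over a field induces a recollement of categories of finitely presented functors.
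We replace the field by an arbitrary commutative noetherian ring, and determine exactly which Hom-finite categories satisfy this conclusion on both sides.
There are two applications.
The first classifies all recollements of the functor category; over a field it says that Ogawa's recollements are the only ones.
The second shows that the category of Cohen-Macaulay modules over an order belongs to our class if and only if the order is an isolated singularity.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Recollements, which go back to \cite{BBD}, describe how an abelian category is glued from a Serre subcategory and the corresponding quotient.
For the category $\Mod\A$ of all modules over an additive category $\A$ they are well understood: they correspond to idempotent ideals \cite{PV,PSV}, and in particular every subcategory $\B$ of $\A$ gives one.
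For the category $\mod\A$ of finitely presented modules the problem is more delicate, because right adjoints need not preserve finite presentation.
Ogawa \cite[Thm.~2.3]{Oga} showed that if $\A$ is a dualizing variety over a field and $\B$ is functorially finite, then there is a recollement
\begin{equation}\label{rec}
\xymatrix@C=1.2cm{\mod(\A/[\B])\ar[r]
&\mod\A\ar[r]\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]
&\mod\B .\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]}
\end{equation}
For dualizing varieties over an artinian ring and $\B=\add b$, see also \cite[Prop.~7.4]{RSS}.
Outside the artinian setting, Asadollahi, Hafezi and Keshavarz \cite[Thm.~3.7]{AHK} obtained (\ref{rec}) for one particular subcategory: $\B=\proj\Lambda$, where $\Lambda$ is a right coherent ring and $\A\supseteq\proj\Lambda$ is contravariantly finite in $\mod\Lambda$.

The purpose of this paper is to treat all subcategories $\B$, over any commutative noetherian ring $R$, under a hypothesis on $\A$ which is necessary as well as sufficient.
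Let $\A$ be a Hom-finite $R$-linear category with weak-kernels and weak-cokernels.
We call $\A$ \textit{dualizing} if, for each finitely generated $R$-module $M$, the functor $\Hom_R(-,M)$ sends $\mod\A$ into $\mod(\A^{\op})$ and $\mod(\A^{\op})$ into $\mod\A$.
For artinian $R$ this is the notion of Auslander and Reiten \cite{AR}.

\begin{thm}[Theorem \ref{thm:main}]
The category $\A$ is dualizing if and only if, for every functorially finite subcategory $\B$, both $(\A,\B)$ and $(\A^{\op},\B^{\op})$ admit the recollement \textnormal{(\ref{rec})}.
\end{thm}

Ogawa's theorem is the ``only if'' part for a field $R$.
His proof transports left adjoints along the duality between $\mod\A$ and $\mod(\A^{\op})$.
In positive Krull dimension this duality is not available, and $\mod\A$ may have no nonzero injective object.
We use instead a copresentation of finitely presented functors, obtained by noetherian induction (Proposition \ref{prop:copres}).

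In Section 3, we determine all recollements of $\mod\A$, with no assumption on their outer terms.

\begin{thm}[Theorem \ref{thm:class}, Corollary \ref{cor:converse}]
Let $\A$ be dualizing.
The equivalence classes of recollements of $\mod\A$ correspond bijectively to the functorially finite idempotent ideals of $\A$.
A pair $(\A,\B)$ admits \textnormal{(\ref{rec})} if and only if $\B$ is functorially finite, if and only if $\A/[\B]$ is dualizing.
If $\A$ is Krull-Schmidt, every recollement of $\mod\A$ is equivalent to one of the form \textnormal{(\ref{rec})}.
\end{thm}

In Section 4, we turn to the main source of examples in positive dimension.

\begin{thm}[Theorem \ref{thm:CM}]
Let $\Lambda$ be an order over a Cohen-Macaulay ring $R$ of finite Krull dimension with a canonical module.
For $x\in\CM\Lambda$, the pair $(\CM\Lambda,\add x)$ admits \textnormal{(\ref{rec})} if and only if $x$ is projective at every non-maximal prime of $R$.
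The category $\CM\Lambda$ is dualizing if and only if $\Lambda$ is an isolated singularity.
\end{thm}

Thus the first two theorems apply to Cohen-Macaulay modules over isolated singularities of any dimension, and to the lattices over the integral group ring of any finite group.
The closest earlier result known to us is that, for an isolated singularity over a complete local base, the \textit{stable} category of $\CM\Lambda$ is a dualizing variety with respect to Matlis duality; see \cite[3.2]{Iya} and \cite[Appendix A]{Eno}.
The morphism-spaces of the stable category have finite length, whereas those of $\CM\Lambda$ do not in positive dimension.
The last theorem is a counterpart of Auslander's characterization of isolated singularities by almost split sequences \cite{Aus}.

\subsection*{Notation and convention}
The letter $R$ stands for a commutative noetherian ring.
By an \textit{$R$-category} we mean an essentially small additive $R$-linear category $\A$ such that each $\A(a,b)$ is a finitely generated $R$-module.
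Neither the Krull-Schmidt property nor the splitting of idempotents is assumed.
A \textit{noetherian $R$-algebra} is an $R$-algebra $\Lambda$ which is finitely generated as an $R$-module.
We write $\mod\Lambda$ (resp. $\proj\Lambda$) for its category of finitely generated (resp. finitely generated projective) right modules.

Subcategories are full and closed under isomorphisms and finite direct sums.
The subcategory of retracts of finite direct sums of copies of $b$ is written $\add b$, and $[\B]$ is the ideal of morphisms factoring through an object of $\B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section collects known facts on functor categories and recollements.

\subsection{Finitely presented functors}
Let $\A$ be an $R$-category.
An \textit{$\A$-module} is a contravariant $R$-linear functor $\A\to\Mod R$, and these form an abelian category $\Mod\A$.
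An $\A$-module is \textit{finitely generated} if it is a quotient of some $\A(-,a)$, and \textit{finitely presented} if it is the cokernel of some $\A(-,f)$.
The finitely presented modules form a subcategory $\mod\A$, which is closed under cokernels and extensions.

The following standard facts are used without mention.
An epimorphism from a finitely generated module to a finitely presented one has a finitely generated kernel.
The category $\A$ \textit{has weak-kernels}, that is, each $\Ker\A(-,f)$ is finitely generated, if and only if $\mod\A$ is closed under kernels in $\Mod\A$.
In this case $\mod\A$ is abelian, and finitely generated submodules of finitely presented modules are finitely presented.
Weak-cokernels in $\A$ are weak-kernels in $\A^{\op}$.

Let $\I$ be an ideal of $\A$.
For an $\A$-module $X$, let $X\I$ be the submodule formed by the sums of the images of the maps $X(f)$ with $f\in\I$.
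We identify $\Mod(\A/\I)$ with the category of $\A$-modules $X$ \textit{killed by $\I$}, that is, with $X\I=0$.
We call $\I$ \textit{contravariantly finite} if every $\I(-,a)$ is finitely generated, \textit{covariantly finite} if every $\I(a,-)$ is finitely generated, and \textit{functorially finite} if both hold.
A subcategory $\B$ has one of these properties if $[\B]$ does.
This is the usual definition: $[\B](-,a)$ is finitely generated if and only if $a$ has a right $\B$-approximation, that is, $\A(-,a)|_\B$ is a finitely generated $\B$-module.
Since the morphism-spaces are finitely generated over $R$, each $\add b$ is functorially finite.

\begin{lemma}[cf. {\cite[Lem.~2.4]{Oga}}]\label{lem:res}
Let $\A$ be an $R$-category with weak-kernels.
\begin{itemize}
\item[(i)] Let $\I$ be a contravariantly finite ideal. Then $X\I\in\mod\A$ for all $X\in\mod\A$, we have $\mod(\A/\I)=\{X\in\mod\A\mid X\I=0\}$, and $\A/\I$ has weak-kernels.
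\item[(ii)] Let $\B$ be a contravariantly finite subcategory. Then the finitely presented $\B$-modules are, up to isomorphism, the modules $X|_\B$ with $X\in\mod\A$, and $\B$ has weak-kernels.
\end{itemize}
\end{lemma}
\begin{proof}
(i) An epimorphism $\A(-,a)\to X$ maps $\I(-,a)$ onto $X\I$, which gives the first claim.
Each $(\A/\I)(-,a)$ lies in $\mod\A$, so $\mod(\A/\I)\subseteq\mod\A$.
If $X=\Cok\A(-,f)$ is killed by $\I$, then $X=\Cok(\A/\I)(-,f)$.
This proves the equality, which shows that $\mod(\A/\I)$ is closed under kernels.

(ii) Restriction to $\B$ preserves finite generation.
So for $X\in\mod\A$ there is a morphism $\A(-,b)\to X$ with $b\in\B$ which is surjective on $\B$.
Its kernel is finitely generated, and remains so on $\B$.
Hence $X|_\B\in\mod\B$.
For a morphism $f$ in $\B$, the kernel and the cokernel of $\B(-,f)$ are the restrictions of those of $\A(-,f)$, and the other claims follow.
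\end{proof}

\subsection{Recollements and Serre quotients}
A \textit{recollement} of an abelian category $\C$ is a diagram of abelian categories and additive functors
$$\xymatrix@C=1.2cm{\C'\ar[r]|-{e}
&\C\ar[r]|-{q}\ar@/^1.2pc/[l]^-{e_\rho}\ar@/_1.2pc/[l]_-{e_\lambda}
&\C''\ar@/^1.2pc/[l]^-{q_\rho}\ar@/_1.2pc/[l]_-{q_\lambda}}$$
with adjunctions $e_\lambda\dashv e\dashv e_\rho$ and $q_\lambda\dashv q\dashv q_\rho$, in which $e,q_\lambda,q_\rho$ are fully faithful and $\Im e=\Ker q$.
In this situation $\Im e$ is a Serre subcategory, $q$ induces an equivalence $\C/\Im e\simeq\C''$, and
\begin{equation}\label{eq:erho}
ee_\rho X\cong\Ker(X\to q_\rho qX)
\end{equation}
for all $X\in\C$; see \cite[Section 2]{Psa}.
Accordingly, two recollements of $\C$ are called \textit{equivalent} if they have the same subcategory $\Im e$.

Let $\Se$ be a Serre subcategory of an essentially small abelian category $\C$.
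An \textit{$\Se$-isomorphism} is a morphism whose kernel and cokernel lie in $\Se$.
An object $Z$ is \textit{$\Se$-closed} if $\C(u,Z)$ is bijective for each $\Se$-isomorphism $u$, and \textit{$\Se$-coclosed} if $\C(Z,u)$ is bijective for each such $u$.

\begin{proposition}[{\cite[Ch.~III, \S2]{Gab}, \cite[Section 2]{GL}}]\label{prop:Gabriel}
An object $Z$ is $\Se$-closed if and only if $\C(\Se,Z)=0=\Ext^1_\C(\Se,Z)$.
If every object has an $\Se$-isomorphism to an $\Se$-closed object, then the quotient functor $\C\to\C/\Se$ has a fully faithful right adjoint.
The dual statements hold for $\Se$-coclosed objects and left adjoints.
\end{proposition}

\begin{proposition}[{\cite[Prop.~2.1]{Oga}}]
Let $\B$ be a subcategory of an $R$-category $\A$.
Restriction along the projection $p:\A\to\A/[\B]$ and the inclusion $i:\B\to\A$ gives a recollement
\begin{equation}\label{bigrec}
\xymatrix@C=1.2cm{\Mod(\A/[\B])\ar[r]|-{p^*}
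&\Mod\A\ar[r]|-{i^*}\ar@/^1.2pc/[l]^-{p^*_\rho}\ar@/_1.2pc/[l]_-{p^*_\lambda}
&\Mod\B .\ar@/^1.2pc/[l]^-{i^*_\rho}\ar@/_1.2pc/[l]_-{i^*_\lambda}}
\end{equation}
\end{proposition}

Suppose that $\A$ has weak-kernels.
We say that $(\A,\B)$ \textit{admits the recollement} (\ref{rec}) if the six functors in (\ref{bigrec}) preserve finitely presented modules.
The condition on $i^*$ then forces $\B$ to be contravariantly finite.
So by Lemma \ref{lem:res} the three categories in (\ref{rec}) are abelian and the restricted functors do form a recollement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recollements arising from dualizing $R$-categories}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\A$ be an $R$-category and $M\in\mod R$.
For a module $X$ over $\A$ or $\A^{\op}$, we define a module on the other side by
$$D_MX:=\Hom_R(X(-),M).$$
This is left-exact in both $X$ and $M$.
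For $X\in\Mod\A$ and $F\in\Mod(\A^{\op})$, exchanging the arguments of the bilinear maps $X(a)\times F(a)\to M$ gives a natural isomorphism
\begin{equation}\label{eq:swap}
\Hom_\A(X,D_MF)\cong\Hom_{\A^{\op}}(F,D_MX).
\end{equation}
In particular, the Yoneda Lemma yields
\begin{equation}\label{eq:coind}
\Hom_\A(X,D_M\A(a,-))\cong\Hom_R(X(a),M).
\end{equation}

\begin{definition}
An $R$-category $\A$ with weak-kernels and weak-cokernels is \textit{dualizing} if
$$D_M(\mod\A)\subseteq\mod(\A^{\op})\quad\text{and}\quad D_M(\mod(\A^{\op}))\subseteq\mod\A$$
for every $M\in\mod R$.
\end{definition}

The definition is symmetric in $\A$ and $\A^{\op}$.
As $D_M$ turns cokernels into kernels, the two inclusions need only be checked on representable modules.

\begin{example}\label{ex:basic}
(i) Let $R$ be artinian and $E$ the injective hull of $R/\operatorname{rad}R$.
The condition of \cite{AR} is that $D_E$ be a duality between $\mod\A$ and $\mod(\A^{\op})$.
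It clearly follows from ours.
Conversely, it implies that both categories are closed under kernels, and an exact sequence $0\to M\to E^m\to E^n$ then shows that $D_M$ preserves finite presentation.
So the two conditions agree.

(ii) Let $b$ be an object of an $R$-category.
Evaluation at $b$ identifies modules over $\add b$ with modules over the noetherian $R$-algebra $\End(b)$.
Hence a module on either side is finitely presented if and only if its value at $b$ lies in $\mod R$, and $\add b$ is dualizing.
In particular $\proj\Lambda$ is dualizing for each noetherian $R$-algebra $\Lambda$.
\end{example}

Here is the main result of the paper.

\begin{theorem}\label{thm:main}
For an $R$-category $\A$ with weak-kernels and weak-cokernels, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The category $\A$ is dualizing.
\item[(ii)] For every functorially finite subcategory $\B$, the pairs $(\A,\B)$ and $(\A^{\op},\B^{\op})$ admit the recollement \textnormal{(\ref{rec})}.
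\item[(iii)] The statement of \textnormal{(ii)} holds for $\B=\add b$, for every $b\in\A$.
\end{itemize}
If they hold, then $\dfrac{\mod\A}{\mod(\A/[\B])}\simeq\mod\B$ for every functorially finite $\B$.
\end{theorem}

The proof rests on the next lemma.
In general no single $D_M$ is faithful, but for a given module one $M$ serves for all of its values at once.

\begin{lemma}\label{lem:key}
Let $\A$ be dualizing, and let $X$ be a finitely generated $\A$-module with $D_NX\in\mod(\A^{\op})$ for all $N\in\mod R$.
Then the evaluation map $X\to D_MD_MX$ is a monomorphism for some $M\in\mod R$.
In particular $X$ is finitely presented.
\end{lemma}
\begin{proof}
Each $D_MD_MX$ lies in $\mod\A$, so the second claim follows from the first.
We prove the first by noetherian induction on $\fa:=\Ann_RX$.
If $\fa=R$, then $X=0$.
Otherwise let $\fp$ be a prime minimal over $\fa$, and let $E$ be the injective hull of the residue field of the artinian local ring $(R/\fa)_\fp$.
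Since $E$ is finitely generated over this ring, it has a finitely generated $R$-submodule $M_1$ with $(M_1)_\fp=E$.

Put $K:=\Ker(X\to D_{M_1}D_{M_1}X)$.
We claim that
\begin{equation}\label{eq:K}
K(a)=\Ker(X(a)\to X(a)_\fp)\quad\text{for all }a\in\A.
\end{equation}
The inclusion $\supseteq$ holds because the elements of $R\setminus\fp$ act injectively on $M_1$.
If $\xi\in X(a)$ is nonzero in $X(a)_\fp$, then some $(R/\fa)_\fp$-linear map $h:X(a)_\fp\to E$ does not kill $\xi$.
As $X(a)$ is finitely generated over $R$, there is $s\in R\setminus\fp$ such that $sh$ maps $X(a)$ into $M_1$, and $sh(\xi)\neq0$.
Thus $\xi\notin K(a)$, proving (\ref{eq:K}).

The module $X/K$ is a finitely generated submodule of $D_{M_1}D_{M_1}X\in\mod\A$.
So it is finitely presented, and $K$ is finitely generated.
By (\ref{eq:K}) there is therefore one element $r\in R\setminus\fp$ with $rK=0$.
If $r\xi\in K(a)$, then $\xi\in K(a)$ by (\ref{eq:K}), whence $r\xi=0$.
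This shows that $K\cap rX=0$.

The module $X/rX$ again satisfies the hypotheses, since $D_N(X/rX)\cong D_{N'}X$ for $N'=\{n\in N\mid rn=0\}$.
Its annihilator contains $\fa+Rr\supsetneq\fa$.
By induction, $X/rX\to D_{M_2}D_{M_2}(X/rX)$ is a monomorphism for some $M_2\in\mod R$.
A nonzero element of $X(a)$ lies outside $K(a)$ or outside $rX(a)$, so it survives under some linear map to $M_1$ or to $M_2$.
Hence $M:=M_1\oplus M_2$ works.
\end{proof}

This gives a substitute for injective copresentations.

\begin{proposition}\label{prop:copres}
Let $\A$ be dualizing.
Every $X\in\mod\A$ fits into an exact sequence
$$0\to X\to D_M\A(a,-)\to D_{M'}\A(a',-)$$
with $a,a'\in\A$ and $M,M'\in\mod R$.
\end{proposition}
\begin{proof}
Choose $M$ as in Lemma \ref{lem:key} and an epimorphism $\A(a,-)\to D_MX$.
We get monomorphisms $X\to D_MD_MX\to D_M\A(a,-)$.
The cokernel of the composition lies in $\mod\A$, and we embed it in the same way.
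\end{proof}

Next we extend a result of Auslander and Smal\o\ \cite[Thm.~2.3]{AS}.

\begin{lemma}\label{lem:sub}
A functorially finite subcategory $\B$ of a dualizing $R$-category $\A$ is dualizing.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:res}(ii) to $\A$ and to $\A^{\op}$.
It shows that $\B$ has weak-kernels and weak-cokernels, that each $Y\in\mod\B$ has the form $X|_\B$ with $X\in\mod\A$, and that $D_MY=(D_MX)|_\B$ is finitely presented.
The same argument applies to $\B^{\op}$-modules.
\end{proof}

The following criterion concerns a single pair $(\A,\B)$, and does not require $\A$ to be dualizing.

\begin{proposition}\label{prop:pair}
Let $\A$ be an $R$-category with weak-kernels, and $\B$ a subcategory which is a dualizing $R$-category.
Then $(\A,\B)$ admits the recollement \textnormal{(\ref{rec})} if and only if $\B$ is contravariantly finite and $D_M\A(b,-)\in\mod\A$ for all $b\in\B$ and $M\in\mod R$.
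\end{proposition}
\begin{proof}
By (\ref{eq:coind}), both $i^*_\rho D_M\B(b,-)$ and $D_M\A(b,-)$ represent the functor $X\mapsto\Hom_R(X(b),M)$ on $\Mod\A$.
Hence
\begin{equation}\label{eq:irho}
i^*_\rho D_M\B(b,-)\cong D_M\A(b,-).
\end{equation}
As $D_M\B(b,-)\in\mod\B$, the conditions are necessary.

Assume that they hold.
The functors $i^*_\lambda$ and $p^*_\lambda$ are right-exact and preserve representable modules, so they preserve finite presentation.
So do $i^*$ and $p^*$, by Lemma \ref{lem:res}.
For $Y\in\mod\B$, apply the left-exact functor $i^*_\rho$ to the sequence which Proposition \ref{prop:copres} provides over $\B$.
By (\ref{eq:irho}) we obtain an exact sequence
$$0\to i^*_\rho Y\to D_M\A(b,-)\to D_{M'}\A(b',-)$$
with $b,b'\in\B$, so $i^*_\rho Y\in\mod\A$.
Finally, let $X\in\mod\A$.
Then $p^*p^*_\rho X\cong\Ker(X\to i^*_\rho i^*X)$ lies in $\mod\A$ by (\ref{eq:erho}), and $p^*_\rho X\in\mod(\A/[\B])$ by Lemma \ref{lem:res}(i).
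\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) $\Rightarrow$ (ii): Apply Lemma \ref{lem:sub} and Proposition \ref{prop:pair} to $\A$ and to $\A^{\op}$.

(ii) $\Rightarrow$ (iii): The subcategory $\add b$ is functorially finite.

(iii) $\Rightarrow$ (i): By Example \ref{ex:basic}(ii), Proposition \ref{prop:pair} applies to $\add b$.
It shows that $D_M\A(b,-)$ and $D_M\A(-,b)$ are finitely presented for all $b$ and $M$.

The last assertion holds in any recollement.
\end{proof}

Proposition \ref{prop:pair} also contains \cite[Thm.~3.7]{AHK} in the case of a noetherian $R$-algebra $\Lambda$, though not for general coherent rings.
Indeed, if $\A\supseteq\proj\Lambda$ is contravariantly finite in $\mod\Lambda$, then $D_M\A(\Lambda,-)\cong\Hom_\Lambda(-,\Hom_R(\Lambda,M))|_\A$ is finitely presented by Lemma \ref{lem:res}(ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
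\section{Application to the classification of recollements}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $\A$ is a dualizing $R$-category.
If $\I$ is an \textit{idempotent} ideal, that is, $\I^2=\I$, then the modules killed by $\I$ are closed under extensions.
If $\I$ is also contravariantly finite, then $\mod(\A/\I)$ is a Serre subcategory of $\mod\A$ by Lemma \ref{lem:res}(i).
The following is a finitely presented counterpart of the correspondence for $\Mod\A$ in \cite{PV,PSV}.

\begin{theorem}\label{thm:class}
For a Serre subcategory $\Se$ of $\mod\A$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] There is a recollement of $\mod\A$ with $\Im e=\Se$.
\item[(ii)] The inclusion $\Se\to\mod\A$ has a left and a right adjoint.
\item[(iii)] We have $\Se=\mod(\A/\I)$ for a functorially finite idempotent ideal $\I$.
\end{itemize}
This gives a bijection between the functorially finite idempotent ideals of $\A$ and the equivalence classes of recollements of $\mod\A$.
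If $\A$ is Krull-Schmidt, these ideals correspond bijectively, via $\I=[\B]$, to the functorially finite subcategories $\B$ closed under direct summands.
\end{theorem}

The proof is divided into three lemmas. The first one recovers the ideal.

\begin{lemma}\label{lem:ideal}
Suppose that the inclusion of a Serre subcategory $\Se$ in $\mod\A$ has a left adjoint $e_\lambda$ and a right adjoint $e_\rho$.
Let $\I$ be the ideal of morphisms $f$ such that $X(f)=0$ for all $X\in\Se$.
Then $\I$ is functorially finite and idempotent, and $\Se=\mod(\A/\I)$.
\end{lemma}
\begin{proof}
Let $\eta:\A(-,a)\to L_a:=e_\lambda\A(-,a)$ be the unit.
The projection $L_a\to\Cok\eta$ is a morphism in $\Se$ whose composition with $\eta$ is zero.
So it is zero, and $\eta$ is an epimorphism.
A morphism $f:x\to a$ lies in $\Ker\eta$ if and only if it is killed by all morphisms $\A(-,a)\to X$ with $X\in\Se$, which means $f\in\I$.
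Thus $L_a=(\A/\I)(-,a)$, and $\I$ is contravariantly finite.
Each object of $\mod(\A/\I)$ is a quotient of some $L_a$, so $\Se=\mod(\A/\I)$ by Lemma \ref{lem:res}(i).

By the same lemma, $\I(-,a)/\I^2(-,a)$ lies in $\Se$.
Since $\Se$ is closed under extensions, it contains $(\A/\I^2)(-,a)$.
This module is therefore killed by $\I$, and $\I=\I^2$.

For $M\in\mod R$ put $Z:=e_\rho D_M\A(a,-)\in\Se$.
Adjunction and (\ref{eq:coind}) give isomorphisms
$$Z(x)\cong\Hom_\A(L_x,Z)\cong\Hom_\A(L_x,D_M\A(a,-))\cong\Hom_R((\A/\I)(a,x),M),$$
natural in $x$.
So the finitely generated $\A^{\op}$-module $F=(\A/\I)(a,-)$ satisfies $D_MF\in\mod\A$ for all $M$.
By Lemma \ref{lem:key} for $\A^{\op}$, it is finitely presented.
Hence $\I(a,-)$ is finitely generated.
\end{proof}

In the next two lemmas, $\I$ is a functorially finite idempotent ideal and $\Se=\mod(\A/\I)$.
The first construction is an explicit form of the functor $-\otimes\I\otimes\I$ familiar from almost ring theory \cite{GR}.

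\begin{lemma}\label{lem:coclosed}
For each $X\in\mod\A$ there is an $\Se$-isomorphism $X'\to X$ in $\mod\A$ such that $X'$ is $\Se$-coclosed.
\end{lemma}
\begin{proof}
Take an exact sequence $0\to K\to P\to X\I\to0$ with $P$ representable, and put $X':=P\I/K\I$.
All these modules lie in $\mod\A$ by Lemma \ref{lem:res}(i).
The induced map $\pi:X'\to X\I$ is an epimorphism since $\I^2=\I$, and its kernel $(K\cap P\I)/K\I$ lies in $\Se$.
As $X/X\I\in\Se$, the composition $X'\to X$ is an $\Se$-isomorphism.
From $X'\I=X'$ we get $\Hom_\A(X',\Se)=0$.

By Proposition \ref{prop:Gabriel}, it remains to split an epimorphism $v:Z\to X'$ with kernel in $\Se$.
Lift $P\to X\I$ along the epimorphism $\pi v$ to a morphism $u:P\to Z$.
Then $u(K)\subseteq\Ker(\pi v)\in\Se$, so $u(K\I)=0$.
Thus $u$ induces $s:X'\to Z$ with $\pi vs=\pi$.
The morphism $vs-\id$ takes $X'$ into $\Ker\pi\in\Se$, and hence is zero.
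\end{proof}

\begin{lemma}\label{lem:closed}
For each $X\in\mod\A$ there is an $\Se$-isomorphism $X\to X''$ in $\mod\A$ such that $X''$ is $\Se$-closed.
\end{lemma}
\begin{proof}
Put $\Se':=\mod((\A/\I)^{\op})$.
Let $u$ be an $\Se$-isomorphism with kernel $U$ and cokernel $C$.
Then $\Ker D_Mu=D_MC$, while $\Cok D_Mu$ is an extension of submodules of $D_MU$ and $\Ext^1_R(C(-),M)$.
All of these are killed by $\I$, so $D_Mu$ is an $\Se'$-isomorphism.
Symmetrically, $D_M$ takes $\Se'$-isomorphisms to $\Se$-isomorphisms.
By (\ref{eq:swap}), it follows that $D_M$ takes $\Se'$-coclosed objects to $\Se$-closed ones.
Applying Lemma \ref{lem:coclosed} to $\A^{\op}$, we obtain the assertion for $X=D_MF$ with $F\in\mod(\A^{\op})$.

For general $X$, Proposition \ref{prop:copres} gives an exact sequence $0\to X\to X_0\to X_1$ in which $X_0$ and $X_1$ have this form.
Choose $\Se$-isomorphisms $X_j\to X_j''$ to $\Se$-closed objects.
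The composition $X_0\to X_1\to X_1''$ extends to a morphism $X_0''\to X_1''$; let $X''$ be its kernel.
By left-exactness of $\Hom$, the object $X''$ is $\Se$-closed.
By exactness of the quotient functor, the induced map $X\to X''$ is an $\Se$-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The implication (i) $\Rightarrow$ (ii) is clear, and (ii) $\Rightarrow$ (iii) is Lemma \ref{lem:ideal}.
Assume (iii).
By Lemmas \ref{lem:coclosed}, \ref{lem:closed} and Proposition \ref{prop:Gabriel}, the quotient functor $\mod\A\to(\mod\A)/\Se$ has fully faithful left and right adjoints.
The inclusion of $\Se$ has the left adjoint $X\mapsto X/X\I$.
It has the right adjoint $X\mapsto\Ker(X\to X'')$, because this kernel lies in $\Se$ and $\Hom_\A(\Se,X'')=0$.
This proves (i).
The ideal $\I$ is determined by $\Se$, being the annihilator of $\mod(\A/\I)$.
So we have the first bijection.

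Now let $\A$ be Krull-Schmidt, so that finitely generated $\A$-modules have projective covers (see \cite{Kra}).
We follow the usual argument for artin algebras, cf. \cite{APG}.
Given $\I$, put $\B:=\{b\in\A\mid\id_b\in\I\}$.
Then $\B$ is closed under direct summands and $[\B]\subseteq\I$.
Let $\A(-,b)\to\I(-,a)$ be a projective cover.
It maps $\I(-,b)$ onto $\I^2(-,a)=\I(-,a)$, so $\I(-,b)=\A(-,b)$ and $b\in\B$.
Hence $\I=[\B]$.
Conversely, for any subcategory $\B$ closed under direct summands, $[\B]$ is idempotent and $\B=\{b\mid\id_b\in[\B]\}$.
\end{proof}

\begin{example}
Without the Krull-Schmidt property, subcategories do not suffice.
Let $G\neq1$ be a finite perfect group and $\A=\proj\ZZ G$.
The augmentation ideal $J$ is idempotent, as $J/J^2\cong G/[G,G]$, and it defines a nonzero functorially finite idempotent ideal $\I$ of $\A$.
If $\id_P\in\I$, then $P=PJ$.
Since $P\otimes\QQ$ is free over $\QQ G$ by Swan's theorem \cite{Swa}, this forces $P=0$.
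So $\I$ is not of the form $[\B]$.
\end{example}

Functorial finiteness can also be read off from the quotient category alone.
Over an artinian ring, versions of the ``if'' part below are in \cite[Lem.~2.6]{Oga} and \cite[Section 4]{RSS}.
The proof of the other part is modelled on the fact that, over a classical dualizing variety, a finitely generated and finitely cogenerated functor is finitely presented (see \cite[Prop.~2.1]{CL}).

\begin{proposition}\label{prop:quot}
For an ideal $\I$ of $\A$, the $R$-category $\A/\I$ is dualizing if and only if $\I$ is functorially finite.
\end{proposition}
\begin{proof}
The ``if'' part follows from Lemma \ref{lem:res}(i) for $\A$ and $\A^{\op}$, since $D_M$ preserves the property of being killed by $\I$.
If $\A/\I$ is dualizing, Proposition \ref{prop:copres} embeds $(\A/\I)(-,a)$ in some $D_M(\A/\I)(c,-)$, which is a submodule of $D_M\A(c,-)\in\mod\A$.
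So $(\A/\I)(-,a)$ is finitely presented over $\A$, and $\I(-,a)$ is finitely generated.
By symmetry, so is $\I(a,-)$.
\end{proof}

\begin{corollary}\label{cor:converse}
For a subcategory $\B$ of $\A$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The subcategory $\B$ is functorially finite.
\item[(ii)] The pair $(\A,\B)$ admits the recollement \textnormal{(\ref{rec})}.
\item[(iii)] The category $\A/[\B]$ is dualizing.
\item[(iv)] The subcategory $\B$ is contravariantly finite and dualizing.
\end{itemize}
\end{corollary}
\begin{proof}
Proposition \ref{prop:quot} gives (i) $\Leftrightarrow$ (iii).
Lemma \ref{lem:sub} gives (i) $\Rightarrow$ (iv), and Proposition \ref{prop:pair} gives (iv) $\Rightarrow$ (ii).
For (ii) $\Rightarrow$ (i), apply Lemma \ref{lem:ideal} to $\mod(\A/[\B])$, whose annihilator is $[\B]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
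\section{Application to Cohen-Macaulay modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on $R$ is a Cohen-Macaulay ring of finite Krull dimension, not necessarily local, with a canonical module $\omega$.
For a noetherian $R$-algebra $\Lambda$, let $\CM\Lambda$ consist of those $x\in\mod\Lambda$ such that $x_\fp$ is zero or maximal Cohen-Macaulay over $R_\fp$ for every prime $\fp$.
We fix an \textit{$R$-order} $\Lambda$, which means that $\Lambda\in\CM\Lambda$, and put
$$\A:=\CM\Lambda,\qquad\underline{\A}:=\A/[\proj\Lambda].$$
The order is an \textit{isolated singularity} if $\gldim\Lambda_\fp\le\dim R_\fp$ for every non-maximal prime $\fp$.
This condition is the same for $\Lambda$ and $\Lambda^{\op}$.

We need three known facts.
\begin{itemize}
\item[(C1)] The category $\A$ is closed under extensions and kernels of surjections, and it contains all $(\dim R)$-th syzygies.
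\item[(C2)] The functor $\Hom_R(-,\omega)$ is an exact duality between $\CM\Lambda$ and $\CM(\Lambda^{\op})$; see \cite[Thm.~3.3.10]{BH}.
\item[(C3)] For each $L\in\mod\Lambda$ there is an exact sequence $0\to W\to x\to L\to0$ in which $x\to L$ is a right $\A$-approximation and $W$ has a finite resolution by modules in $\add\Hom_R(\Lambda,\omega)$; see \cite{ABu}.
\end{itemize}
By (C3) and Lemma \ref{lem:res}(ii), the category $\A$ has weak-kernels and
\begin{equation}\label{eq:rep}
\Hom_\Lambda(-,L)|_\A\in\mod\A\quad\text{for all }L\in\mod\Lambda.
\end{equation}
By (C2), it also has weak-cokernels.
Let $\CM_0\Lambda$ consist of those $x\in\A$ for which $x_\fp$ is a projective $\Lambda_\fp$-module for every non-maximal prime $\fp$.

\begin{theorem}\label{thm:CM}
Let $\Lambda$ be an $R$-order.
\begin{itemize}
\item[(i)] For $x\in\CM\Lambda$, the pair $(\CM\Lambda,\add x)$ admits the recollement \textnormal{(\ref{rec})} if and only if $x\in\CM_0\Lambda$.
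\item[(ii)] The $R$-category $\CM\Lambda$ is dualizing if and only if $\Lambda$ is an isolated singularity.
\end{itemize}
\end{theorem}

Since $\add x$ is always functorially finite, (i) shows that functorial finiteness alone does not yield (\ref{rec}).
We prepare four lemmas.
The first is well known for complete local $R$, see \cite{Aus}.

\begin{lemma}\label{lem:iso}
The order $\Lambda$ is an isolated singularity if and only if $\CM_0\Lambda=\CM\Lambda$.
\end{lemma}
\begin{proof}
Fix a prime $\fp$ and put $d=\dim R_\fp$.
If $x\in\A$ and $x_\fp\neq0$, then reducing $x_\fp$ modulo a system of parameters of $R_\fp$ raises its projective dimension over $\Lambda_\fp$ by $d$.
So $\gldim\Lambda_\fp\le d$ implies that $x_\fp$ is projective.

Conversely, suppose that $x_\fp$ is projective for all $x\in\A$.
Let $L\in\mod\Lambda$ be a $d$-th syzygy, so that $L_\fp$ is zero or maximal Cohen-Macaulay.
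Then $\Ext^j_\Lambda(L,\Hom_R(\Lambda,\omega))_\fp\cong\Ext^j_{R_\fp}(L_\fp,\omega_\fp)=0$ for $j>0$.
Hence the sequence in (C3) splits at $\fp$, and $L_\fp$ is projective.
Thus $\gldim\Lambda_\fp\le d$.
\end{proof}

For $x\in\A$ put $J_x:=\Ann_R\underline{\A}(x,x)$.
It consists of those $r\in R$ for which $r\cdot\id_x$ factors through a projective module, so it kills $\Ext^j_\Lambda(x,-)$ for all $j>0$.
The module $x_\fp$ is projective if and only if $J_x\not\subseteq\fp$.
Hence $x\in\CM_0\Lambda$ if and only if $R/J_x$ is artinian.

In the next proof we compare reductions modulo $s$ and $s^2$, a device known from Maranda's theorem (see \cite[Ch.~6]{Yos}).

\begin{lemma}\label{lem:fl}
If $x\in\CM_0\Lambda$ and $M$ is an $R$-module of finite length, then $D_M\A(x,-)\in\mod\A$.
\end{lemma}
\begin{proof}
We may assume that $M$ is supported at one maximal ideal $\fm$.
Let $S=R_\fm$, with maximal ideal $\fn$, dimension $d$ and Matlis dual $(-)^\vee$.
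Call a covariant $R$-linear functor $T:\A\to\mod S$ \textit{good} if $\Ext^n_S(T(-),N)\in\mod\A$ for all $n\ge0$ and all $S$-modules $N$ of finite length.
Call it \textit{bounded} if it is killed by a power of $\fn$.
We make two observations.
\begin{itemize}
\item[(a)] If two terms of a short exact sequence of functors are good, so is the third.
\item[(b)] A bounded functor $T$ is good if and only if $T^\vee\in\mod\A$. Consequently, kernels, images and cokernels of morphisms between bounded good functors are good.
\end{itemize}
Here (a) follows from the long exact sequence of $\Ext$.
For (b), if $\fn^cT=0$, then $T^\vee\cong\Hom_S(T,(S/\fn^c)^\vee)$, which is finitely presented when $T$ is good.
Conversely,
$$\Ext^n_S(T,N)\cong\Tor_n^S(T,N^\vee)^\vee\cong\Ext^n_S(N^\vee,T^\vee)$$
is a cohomology module of a complex of finite direct sums of copies of $T^\vee$.

For an $S$-regular sequence $\bt=(t_1,\dots,t_i)$ in $\fn$, where $0\le i\le d$, and for $j\ge0$, put
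$$T^j_\bt(y):=\Ext^j_\Lambda(x,y_\fm/\bt y_\fm)\qquad(y\in\A).$$
We show by descending induction on $i$ that all these functors are good.
The case $i=j=0$ proves the lemma, since $D_M\A(x,-)\cong\Hom_S(T^0_\emptyset,M)$.

Let $i=d$.
The functor $Q:y\mapsto y_\fm/\bt y_\fm$ is bounded, and
$$Q^\vee\cong\Hom_\Lambda\bigl(-,\Hom_R(\Lambda,(S/\bt S)^\vee)\bigr)|_\A.$$
So $Q$ is good by (\ref{eq:rep}) and (b).
A resolution of $x$ by finitely generated free modules expresses $T^j_\bt$ as a cohomology of a complex of finite direct sums of copies of $Q$.
Hence $T^j_\bt$ is good by (b).

Let $i<d$, and fix an $S$-module $N$ of finite length.
The ideal $\fn\cap J_xS\cap\Ann_SN$ contains a power of $\fn$.
So it contains an element $s$ such that $(\bt,s)$ and $(\bt,s^2)$ are $S$-regular.
For each $y\in\A$, the element $s$ is a non-zerodivisor on $z=y_\fm/\bt y_\fm$, and we have a commutative diagram with exact rows, natural in $y$:
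\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
0\ar[r]&z\ar[r]^{s^2}\ar[d]_{s}&z\ar[r]\ar@{=}[d]&z/s^2z\ar[r]\ar[d]&0\\
0\ar[r]&z\ar[r]^{s}&z\ar[r]&z/sz\ar[r]&0.}}
\end{equation}
Since $s$ kills $T^{j+1}_\bt$, its rows give exact sequences
\begin{equation}\label{eq:ses}
0\to T^j_\bt/s^lT^j_\bt\to T^j_{(\bt,s^l)}\to T^{j+1}_\bt\to0\qquad(j\ge0,\ l=1,2).
\end{equation}
For $j>0$ the left term is $T^j_\bt$, and the morphism from the sequence for $l=2$ to that for $l=1$ is the identity on the left term and zero on the right term.
Thus $T^j_\bt$ is the image of $T^j_{(\bt,s^2)}\to T^j_{(\bt,s)}$.
These two functors are good by induction, and bounded because $J_x$ kills them.
By (b), $T^j_\bt$ is good for all $j>0$.

It remains to treat $T:=T^0_\bt$.
By (\ref{eq:ses}) and (a), the functors $T/sT$ and $T/s^2T$ are good.
As $s$ is a non-zerodivisor on $T$, we have the diagram (\ref{eq:square}) with $T$ in place of $z$.
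Because $sN=0$, its rows give exact sequences
$$0\to\Ext^{n-1}_S(T,N)\to\Ext^n_S(T/s^lT,N)\to\Ext^n_S(T,N)\to0\qquad(l=1,2),$$
where $\Ext^{-1}=0$.
The morphism from the sequence for $l=1$ to that for $l=2$ is zero on the left term and the identity on the right term.
Therefore
$$\Ext^n_S(T,N)\cong\Im\bigl(\Ext^n_S(T/sT,N)\to\Ext^n_S(T/s^2T,N)\bigr)\in\mod\A.$$
Since $N$ was arbitrary, $T$ is good.
\end{proof}

\begin{lemma}\label{lem:all}
If $x\in\CM_0\Lambda$, then $D_M\A(x,-)\in\mod\A$ for every $M\in\mod R$.
\end{lemma}
\begin{proof}
Put $F=\A(x,-)$ and $J=J_x$.
We use induction on $\dim M$, the case $\dim M\le0$ being Lemma \ref{lem:fl}.
Let $M_0\subseteq M$ consist of the elements killed by a power of $J$.
By the Artin-Rees Lemma, $M_0\cap J^nM=0$ for some $n$, so we have an exact sequence
$$0\to M\to M/M_0\oplus M/J^nM\to M/(M_0+J^nM).$$
The modules $M/J^nM$ and $M/(M_0+J^nM)$ have finite length.
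By Lemma \ref{lem:fl} and left-exactness, we may replace $M$ by $M/M_0$.
Then $J$ contains a non-zerodivisor $r$ on $M$.

Let $x^*=\Hom_\Lambda(x,\Lambda)$, and let $G$ be the $\A^{\op}$-module $y\mapsto y\otimes_\Lambda x^*$.
As $r\in J$, we can write $r\cdot\id_x=\sum_iu_if_i(-)$ with $u_i\in x$ and $f_i\in x^*$.
Define
$$\varphi:G\to F,\quad v\otimes f\mapsto vf(-),\qquad\psi:F\to G,\quad g\mapsto\textstyle\sum_ig(u_i)\otimes f_i.$$
Both $\varphi\psi$ and $\psi\varphi$ are multiplication by $r$.
We claim that
$$0\to D_MF\xrightarrow{\ \alpha\mapsto\alpha\varphi\ }D_MG\xrightarrow{\ \beta\mapsto\overline{\beta\psi}\ }D_{M/rM}F$$
is exact, where the bar denotes reduction modulo $r$.
The composition is zero.
If $\alpha\varphi=0$, then $r\alpha=0$, so $\alpha=0$.
If $\overline{\beta\psi}=0$, then $\beta\psi=r\alpha$ for a unique linear map $\alpha$, and $r\alpha\varphi=r\beta$ gives $\beta=\alpha\varphi$.
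This proves the claim.

The module $D_MG\cong\Hom_\Lambda(-,\Hom_R(x^*,M))|_\A$ is finitely presented by (\ref{eq:rep}).
So is $D_{M/rM}F$, by induction.
Hence $D_MF\in\mod\A$.
\end{proof}

The converse adapts Auslander's argument for almost split sequences; see \cite{Aus} and \cite[Ch.~3]{Yos}.

\begin{lemma}\label{lem:conv}
Let $x\in\A$.
If $D_{R/\fm}\A(x,-)\in\mod\A$ for every maximal ideal $\fm$, then $x\in\CM_0\Lambda$.
\end{lemma}
\begin{proof}
Suppose that $J_x\subseteq\fp\subsetneq\fm$ with $\fp$ prime and $\fm$ maximal.
Choose $r\in\fm\setminus\fp$, and put $k=R/\fm$ and $H=D_k\underline{\A}(x,-)$.
A left $(\proj\Lambda)$-approximation $x\to P'$ gives an exact sequence
$$0\to H\to D_k\A(x,-)\to D_k\A(P',-).$$
So $H\in\mod\A$, by the hypothesis and Lemma \ref{lem:all} for $P'$.
Write $H=\Cok\A(-,f)$.
Since $H(\Lambda)=0$, the map $f$ is surjective.
With $w=\Ker f$, we may therefore regard $H$ as a submodule of $\Ext^1_\Lambda(-,w)|_\A$.

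Let $\Gamma=\underline{\A}(x,x)$, and let $\Gamma_0\subseteq\Gamma$ consist of the elements killed by a power of $r$.
Then $(\Gamma/\Gamma_0)_\fp=\Gamma_\fp\neq0$, so $(\Gamma/\Gamma_0)_\fm\neq0$.
By Nakayama's Lemma there is a nonzero $R$-linear map $\theta:\Gamma\to k$ with $\theta(\Gamma_0)=0$.
It is an element of $H(x)\subseteq\Ext^1_\Lambda(x,w)$, and $r\theta=0$.

Let $\pi:P\to x$ be a surjection with $P\in\proj\Lambda$.
For $n\ge1$ consider the exact sequence
$$0\to z\xrightarrow{\binom{g}{g'}}x\oplus P\xrightarrow{(r^n\ \pi)}x\to0.$$
Here $z\in\A$ by (C1), and $r^ng=0$ in $\underline{\A}$.
For each $h\in\underline{\A}(x,z)$ we have $gh\in\Gamma_0$, so $\theta(gh)=0$.
This says that $H(g)(\theta)=0$.
The exact sequence
$$\Ext^1_\Lambda(x,w)\xrightarrow{r^n}\Ext^1_\Lambda(x,w)\xrightarrow{g^*}\Ext^1_\Lambda(z,w)$$
now shows that $\theta\in r^n\Ext^1_\Lambda(x,w)$ for every $n$.
By Krull's Intersection Theorem, $\theta=cr\theta$ for some $c\in R$.
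Hence $\theta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
(i) By Example \ref{ex:basic}(ii) and Proposition \ref{prop:pair}, the pair $(\A,\add x)$ admits (\ref{rec}) if and only if $D_M\A(x,-)\in\mod\A$ for all $M\in\mod R$.
By Lemmas \ref{lem:all} and \ref{lem:conv}, this means that $x\in\CM_0\Lambda$.

(ii) If $\A$ is dualizing, then $\Lambda$ is an isolated singularity by Lemmas \ref{lem:conv} and \ref{lem:iso}.
Conversely, let $\Lambda$ be an isolated singularity.
By Lemmas \ref{lem:iso} and \ref{lem:all}, every $D_M\A(x,-)$ is finitely presented.
The order $\Lambda^{\op}$ is an isolated singularity too, and $\A^{\op}\simeq\CM(\Lambda^{\op})$ as $R$-categories by (C2).
So every $D_M\A(-,x)$ is finitely presented as well, and $\A$ is dualizing.
\end{proof}

We end with the resulting form of Auslander's formula for Cohen-Macaulay modules.
For a field $R$ and $\B=\proj\Lambda$, the displayed equivalence is \cite[Cor.~2.8]{Oga}.

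\begin{corollary}
Let $\Lambda$ be an isolated singularity and $\C$ a functorially finite subcategory of $\CM\Lambda$ closed under direct summands.
For a subcategory $\B$ of $\C$, the pair $(\C,\B)$ admits the recollement \textnormal{(\ref{rec})} if and only if $\B$ is functorially finite in $\C$, and then
$$\frac{\mod\C}{\mod(\C/[\B])}\simeq\mod\B.$$
If $R$ is complete local, every recollement of $\mod\C$ is equivalent to one of these.
\end{corollary}
\begin{proof}
The category $\C$ is dualizing by Theorem \ref{thm:CM} and Lemma \ref{lem:sub}, and it is Krull-Schmidt if $R$ is complete local.
Now apply Corollary \ref{cor:converse} and Theorem \ref{thm:class}.
\end{proof}

\end{document}
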